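\documentclass[leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hq}{{\mathbb H}}
\newcommand{\T}{{\mathbb T}}

\title[A short proof of the zero-one law in $\mathrm{SU}(2)$]{A short proof of the zero-one law\\for spectral gap of pairs in $\mathrm{SU}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pikhurko and Sakamoto [arXiv:2603.17869] proved that the pairs in $\mathrm{SU}(2)$ with a spectral gap form a null or conull set. Their proof builds on the ergodic decomposition of the action of $\mathrm{Out}(F_2)$ on the character variety. We give a short direct proof, which uses only Fubini's theorem and the doubling map of the circle. It shows that the zero-one law holds even when one of the two elements is an arbitrary fixed noncentral element. The same argument gives the Baire categorical version.
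\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, and choose $n$ elements of $\mathrm{SU}(2)$ independently according to the Haar measure. Gamburd, Jakobson, and Sarnak \cite{GJS} conjectured that, with probability one, the resulting tuple has a spectral gap on $L^2(\mathrm{SU}(2))$ (see Definition~\ref{def:sg}). Tuples with a gap were first constructed by Drinfeld \cite{Dr}, in order to solve the Banach--Ruziewicz problem. Bourgain and Gamburd \cite{BG} later showed that a tuple with algebraic entries has a gap whenever it generates a dense subgroup. These examples form a null set.

Fisher \cite{Fi} proved that for $n\ge3$ the probability in question is $0$ or $1$. He deduced this from Goldman's theorem \cite{Go07} that $\mathrm{Out}(F_n)$ acts ergodically on $\mathrm{Hom}(F_n,\mathrm{SU}(2))/\mathrm{SU}(2)$, which Gelander \cite{Ge} extended to all compact connected Lie groups. For $n=2$ the action preserves the trace of the commutator, and its ergodic components are the level sets of this function, by work of Goldman \cite{Go97} and of Pickrell and Xia \cite{PX}. In this case Fisher obtained a zero-one law on almost every level set. Pikhurko and Sakamoto \cite{PS} then used the map $(a,b)\mapsto(a^2,b)$ to pass between level sets, and proved the following result for the set $\mathbf{SG}_2$ of pairs with spectral gap.

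\begin{theorem}[{\cite[Theorem~1.1]{PS}}]\label{main}
The set $\mathbf{SG}_2$ is null or conull for the Haar measure on $\mathrm{SU}(2)^2$.
\end{theorem}

In this note we prove Theorem~\ref{main} directly. Fix $b$, and view the indicator function of the gap as a function of a nonzero quaternion $a$, constant along rays from the origin. Squaring shows that this function is almost everywhere constant on lines in the direction $1$. The substitution $a\mapsto ab^{-1}$ gives the same for lines in the direction $b$. These two directions span a plane, and scaling and conjugation account for the other two dimensions. The ergodic decomposition and Fisher's theorem are not needed, and neither are the trace identities and the density and Jacobian computations of \cite{PS}.

The idea of squaring a generator and applying the ergodicity of the doubling map is taken from \cite{PS} (see Lemma~3.3 there, whose proof is credited to a referee). The invariance of the gap under changes of generators was first exploited for this purpose by Fisher \cite{Fi}, and the device of fixing all generators but one appears in Gelander's argument for $n\ge3$ \cite{Ge}. The new point is that, in linear coordinates on the quaternions, these ingredients suffice on their own. Our proof also gives the second theorem of \cite{PS}.

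\begin{theorem}[{\cite[Theorem~1.2]{PS}}]\label{baire}
One of the sets $\mathbf{SG}_2$ and $\mathrm{SU}(2)^2\setminus\mathbf{SG}_2$ is meager.
\end{theorem}

\section{Preliminaries}
We identify $K=\mathrm{SU}(2)$ with the unit sphere in the quaternions $\Hq=\C\oplus\C j$, where $jz=\bar zj$ for $z\in\C$. The Haar measure is then the uniform measure on this sphere, and every element of $K$ is conjugate in $K$ to a complex number. Let $\lambda$ be the left regular representation of $K$ on the space $L^2_0(K)$ of square integrable functions with mean zero.

\begin{definition}\label{def:sg}
A tuple $(g_1,\ldots,g_n)\in K^n$ \textit{has spectral gap} if there is $\varepsilon>0$ such that $\max_k\|\lambda(g_k)v-v\|\ge\varepsilon\|v\|$ for all $v\in L^2_0(K)$.
\end{definition}

Put $N=K^2\setminus\mathbf{SG}_2$. This is a Borel set, being the zero set of the upper semicontinuous function $(a,b)\mapsto\inf_{\|v\|=1}\max\{\|\lambda(a)v-v\|,\|\lambda(b)v-v\|\}$. We need three standard facts, and include their proofs. The first part of the first one is \cite[Lemma~2.3]{PS}.

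\begin{lemma}\label{stable}
Let $(a,b)\in N$. Then $(a',b')\in N$ for all $a',b'\in\langle a,b\rangle$, and $(gag^{-1},gbg^{-1})\in N$ for all $g\in K$.
\end{lemma}

\begin{proof}
A pair lies in $N$ exactly when, for some sequence of unit vectors $v_m\in L^2_0(K)$, both of its entries belong to
\[
G=\{h\in K\colon\|\lambda(h)v_m-v_m\|\to0\}.
\]
By unitarity and the triangle inequality, $G$ is a subgroup of $K$. Replacing $v_m$ by $\lambda(g)v_m$ replaces $G$ by $gGg^{-1}$.
\end{proof}

\begin{lemma}\label{doubling}
A Borel set $A\subset\T=\R/2\pi\Z$ with $2A\subset A$ is null or conull.
\end{lemma}

\begin{proof}
Suppose that $A$ is not null, and let $\varepsilon>0$. By the Lebesgue density theorem, $A$ has relative measure at least $1-\varepsilon$ in some half-open arc $J$ of length $2\pi/2^k$. Multiplication by $2^k$ maps $J$ affinely onto $\T$ and maps $A\cap J$ into $A$. Hence $A$ has relative measure at least $1-\varepsilon$ in $\T$.
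\end{proof}

\begin{lemma}\label{fubini}
Let $X$ be $\R$ or $K$, and let $F\colon X^2\to\{0,1\}$ be Borel. Suppose that $F(x,\cdot)$ is a.e.\ constant for a.e.\ $x$, and that $F(\cdot,y)$ is a.e.\ constant for a.e.\ $y$. Then $F$ is a.e.\ constant.
\end{lemma}

\begin{proof}
Consider the Borel sets $A=\{x\colon F(x,\cdot)=1\text{ a.e.}\}$ and $B=\{y\colon F(\cdot,y)=0\text{ a.e.}\}$. By Fubini's theorem, both $F=1$ and $F=0$ hold a.e.\ on $A\times B$, so $A$ or $B$ is null. In the first case $F=0$ a.e., and in the second case $F=1$ a.e.
\end{proof}

\section{Proof of the zero-one law for $n=2$}
The theorem is a consequence of the following zero-one law in one variable.

\begin{lemma}\label{section}
For every $b\in K\setminus\{\pm1\}$, the set $\{a\in K\colon(a,b)\in N\}$ is null or conull in $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $\mathbf 1_N(a,b)=\mathbf 1_N(b,a)$. So Lemma~\ref{section} shows that $\mathbf 1_N$ satisfies both hypotheses of Lemma~\ref{fubini}, and $\mathbf 1_N$ is a.e.\ constant.
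\end{proof}

\begin{proof}[Proof of Lemma \ref{section}]
After a conjugation, we may assume that $b\in\C\setminus\R$. For $q\in\Hq\setminus\{0\}$, put
\[
f(q)=\mathbf 1_N\bigl(q/|q|,\,b\bigr).
\]
By polar coordinates, it suffices to show that $f$ is Lebesgue-a.e.\ constant on $\Hq$. The pairs $(a,b)$ and $(ab^{-1},b)$ generate the same group, this group contains $a^2$, and complex numbers commute with $b$. Thus Lemma~\ref{stable} gives
\begin{equation}\label{rules}
f(q^2)\ge f(q),\qquad f(qb^{-1})=f(q),\qquad f(\zeta q\zeta^{-1})=f(q)\quad(\zeta\in\C,\ |\zeta|=1).
\end{equation}
We use these three relations in turn.

First, we claim that
\begin{equation}\label{line}
\text{for every $q\in\Hq\setminus\R$, the function $x\mapsto f(x+q)$ is a.e.\ constant on $\R$.}
\end{equation}
Write $q=s+\rho u$, where $s\in\R$, $\rho>0$, and $u$ is a purely imaginary unit quaternion. The set $\{\theta\in\T\colon f(e^{\theta u})=1\}$ is mapped into itself by doubling, so it is null or conull by Lemma~\ref{doubling}. The substitution $x=\rho\cot\theta-s$ is a diffeomorphism from $(0,\pi)$ onto $\R$, and it makes $x+q$ a positive multiple of $\cos\theta+u\sin\theta=e^{\theta u}$. This proves \eqref{line}.

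Second, for $x,y\in\R$ we have
\[
f\bigl(x+(yb+j)\bigr)=f\bigl(y+(x+j)b^{-1}\bigr).
\]
Neither $yb+j$ nor $(x+j)b^{-1}$ is real, as both have a nonzero component in $\C j$. By \eqref{line}, the left side is a.e.\ constant in $x$ for each $y$, and the right side is a.e.\ constant in $y$ for each $x$. By Lemma~\ref{fubini}, their common value equals a constant $c$ for a.e.\ $(x,y)$. Since $1$ and $b$ form a basis of $\C$ over $\R$, this says that
\[
f(z+j)=c\quad\text{for a.e.\ }z\in\C.
\]

Finally, let $w\in\C\setminus\{0\}$, and write $w=|w|\zeta^2$ with $\zeta\in\C$, $|\zeta|=1$. Then $z+wj=\zeta(z+|w|j)\zeta^{-1}$ for all $z\in\C$, and so
\[
f(z+wj)=f(z+|w|j)=f(z/|w|+j)=c\quad\text{for a.e.\ }z\in\C.
\]
By Fubini's theorem, $f=c$ a.e.\ on $\Hq=\C\oplus\C j$.
\end{proof}

\begin{remark}
The spectral gap entered only through Lemma~\ref{stable}. The proof applies to every Borel subset of $K^2$ that is invariant under simultaneous conjugation and under the maps $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(ab^{-1},b)$, and is mapped into itself by $(a,b)\mapsto(a^2,b)$.
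\end{remark}

\section{Baire categorical version}
We use the following counterpart of Fubini's theorem. Let $X$ and $Y$ be Polish spaces, and let $E\subset X\times Y$ be Borel. Then the set of $x\in X$ for which the section $E_x$ is meager is Borel (Montgomery and Novikov, see \cite[Theorem~16.1]{Ke}), and this set is comeager if and only if $E$ is meager (Kuratowski and Ulam, see \cite[Theorem~8.41]{Ke}).

\begin{proof}[Proof of Theorem \ref{baire}]
In Sections 2 and 3, read ``meager'' for ``null'', ``comeager'' for ``conull'', and ``on a comeager set'' for ``a.e.''. Lemma~\ref{doubling} remains true: a nonmeager Borel set $A\subset\T$ is comeager in some open arc of length $2\pi/2^k$, and multiplication by $2^k$ maps this arc homeomorphically onto $\T$ minus a point. Lemma~\ref{fubini} remains true with the same proof, by the statement above. Apart from these two lemmas, Section~3 uses measure only through Fubini's theorem and through changes of variables, each of which is a homeomorphism. Hence the proofs of Lemma~\ref{section} and Theorem~\ref{main} carry over unchanged.
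\end{proof}

\end{document}
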